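# The list size of random linear codes over fields of every size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a random linear code over $\mathbb F_q$ whose rate is $\varepsilon$ below list-decoding capacity. For every fixed radius we determine its list size up to a constant factor, simultaneously for all $q$ and all small $\varepsilon$. The answer is $\Theta(1/\varepsilon)$ outside a window around $q=1/\varepsilon$, and it reaches $\Theta(\varepsilon^{-1}\log(1/\varepsilon))$ inside that window. We also prove that the list size is $O_\delta(1/\varepsilon)$, uniformly in the radius, once $q\ge\varepsilon^{-2-\delta}$. The exponent 2 is optimal. In particular, random linear codes of rate $R$ are $(1-R-\varepsilon,O(1/\varepsilon))$-list-decodable over alphabets of the optimal size $2^{O(1/\varepsilon)}$.

## 1. Introduction

For a code $\mathcal C\subseteq\mathbb F_q^n$, let $L(\mathcal C,p)$ be the largest number of codewords in a Hamming ball of relative radius $p$. A *random linear code of rate $R$* is the kernel of a uniformly random $\lceil(1-R)n\rceil\times n$ matrix. Unless stated otherwise, $\mathcal C$ is such a code with
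$$0<p<1-1/q,\qquad \varepsilon>0,\qquad R=1-h_q(p)-\varepsilon>0,$$
where $h_q$ is the $q$-ary entropy function. "With high probability" (w.h.p.) refers to $n\to\infty$ with $q,p,\varepsilon$ fixed.

A completely random code of this rate has list size $O(1/\varepsilon)$, with an absolute constant. Whether random linear codes do as well is a long-standing question.

### Previous results

**Fixed fields.** Zyablov and Pinsker [ZP] proved $L\le q^{O(1/\varepsilon)}$. Guruswami, Håstad and Kopparty [GHK] proved $L\le C_{p,q}/\varepsilon$. It is now known that $L=h_q(p)/\varepsilon+O_{p,q}(1)$. The lower bound is from [GLM+]. The upper bound is due to Li and Wootters [LW] for $q=2$, and to Silas [Si] and Yuan and Zhu [YZ] for general $q$.

**Explicit dependence on $q$.** Kumar and Mon [KM] proved $L=O(q/\varepsilon)$ for all parameters. Building on their method, Yuan and Zhu [YZ] proved that w.h.p.
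$$L\le \frac{q-1}{q^{\varepsilon/(h_q(p)+\varepsilon)}-1}+1\le\frac{q}{\varepsilon\ln q}+1.\tag{1}$$

**Exponentially large fields.** Alrabiah, Guo, Guruswami, Li and Zhang [AGGLZ] obtained list size $O(1/\varepsilon)$ at radius $1-R-\varepsilon$ with $q=2^{O(1/\varepsilon^2)}$. Goyal and Guruswami [GG] reduced the field size to $2^{O(\log(1/\varepsilon)/\varepsilon)}$. Completely random codes need only $2^{O(1/\varepsilon)}$, which is optimal by the capacity theorem.

**High noise.** At radius $1-\alpha$ and $q=\mathrm{poly}(1/\alpha)$, Rudra and Wootters obtained bounds that lose polylogarithmic factors in the rate [RW14], or have quasipolynomial list size [RW18].

For intermediate fields, such as $q\approx2^{1/\sqrt\varepsilon}$, none of these results gives a list size polynomial in $1/\varepsilon$ at a fixed radius.

### New results

**Theorem 1.** For every $\delta\in(0,1]$ there is a constant $C_\delta$ such that, for all $p,\varepsilon$ and every prime power $q\ge\varepsilon^{-2-\delta}$, w.h.p.
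$$L(\mathcal C,p)\le C_\delta/\varepsilon .$$
The exponent 2 cannot be lowered: there are arbitrarily small $\varepsilon$, with $q=1/(16\varepsilon^2)$ and a suitable $p$, for which w.h.p. $L(\mathcal C,p)\ge 1/(16\varepsilon^2)$.

**Corollary 2.** The following statements hold w.h.p.

* **(a) Optimal alphabet.** If $R\in(0,1)$, $0<\varepsilon<1-R$ and $q\ge2^{4/\varepsilon}$, a random linear code of rate $R$ has $L(\mathcal C,1-R-\varepsilon)=O(1/\varepsilon)$, with an absolute constant.
* **(b) High noise.** Fix $\delta,\zeta\in(0,1)$. For small $\alpha$ and $q\ge\alpha^{-2-\delta}$, a random linear code of rate $(1-\zeta)(1-h_q(1-\alpha))=\Theta(\alpha)$ has $L(\mathcal C,1-\alpha)=O_{\delta,\zeta}(1/\alpha)$.
* **(c) All parameters.** For all $q,p,\varepsilon$ and every $\delta>0$, we have $L(\mathcal C,p)=O_\delta(\varepsilon^{-3-\delta})$.

At a fixed radius we determine the list size over every field.

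**Theorem 3.** For every $p\in(0,1)$ there are $c_p,C_p,\varepsilon_p>0$ such that, for every prime power $q>1/(1-p)$ and every $\varepsilon<\varepsilon_p$, w.h.p.
$$c_p\,\Phi(q,\varepsilon)\le L(\mathcal C,p)\le C_p\,\Phi(q,\varepsilon),\qquad 
\Phi(q,\varepsilon)=\frac1\varepsilon+\min\Big\{q,\frac1\varepsilon\Big\}\frac{\ln q}{\ln(2+q\varepsilon)}.$$

So the list size is $\Theta(1/\varepsilon)$ when $q\ln q\le1/\varepsilon$, and again when $q\ge\varepsilon^{-1-\Omega(1)}$. It is always $O_p(\varepsilon^{-1}\ln(1/\varepsilon))$, and it has this order when $q\approx1/\varepsilon$. For such fields, random linear codes are worse than completely random codes by an unbounded factor.

These results concern ordinary list decoding. We do not claim the average-radius versions, or the exact generalized Singleton trade-off, which [AGGLZ] obtain over larger fields.

### Method and credit

We use the key idea of Mosheiff, Resch, Ron-Zewi, Silas and Wootters [MRRSW], developed there to study LDPC codes. A configuration appears in a random linear code essentially when every linear image of its row distribution has enough entropy. This gives each list an entropy budget of $\ln q$.

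We decompose a list into *clusters*, which maximize size divided by a slightly superlinear power of dimension. The main new step, Lemma 6, shows that a cluster has many coordinates where exactly one of its members agrees with the center. Such coordinates consume the budget.

Passing to an extremal sublist is in the spirit of [AGGLZ, CZ, Sr]. The sampling in Lemma 6 resembles Karger's contraction argument [Ka]. Lemmas 9–11 are versions, uniform in $q$, of the principle that linear dependencies cost entropy. Related fixed-field arguments appear in [GHK, Si, YZ].

## 2. The entropy budget

Logarithms are natural, and $\mathrm{wt}$ denotes relative weight. Put $T=\ln q$ and $s=1-p$. Let $\pi_x$ be the law on $\mathbb F_q$ that has mass $x$ at $0$ and is uniform elsewhere. Define
$$K(x)=T-H(\pi_x)=x\ln(qx)+(1-x)\ln\frac{q(1-x)}{q-1}.$$
On $[1/q,1]$ this function is convex and increases from $0$ to $T$. Also $K(s)=(1-h_q(p))T$. A variable that vanishes with probability at least $x\ge1/q$ has entropy at most $T-K(x)$.

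Define $\kappa$, $a\in(1/q,s)$, $\eta$, $\lambda$ and $\omega$ by
$$\kappa=K(a)=K(s)-\frac{\varepsilon T}2,\qquad \eta=s-a,\qquad \lambda=K'(a)=\ln\frac{a(q-1)}{1-a},\qquad\omega=e^\lambda-1 .$$
Direct calculation gives
$$1+\frac\omega q=\frac{q-1}{q(1-a)},\qquad \kappa+\ln\Big(1+\frac\omega q\Big)=\lambda a.\tag{2}$$

We regard each $u\in\mathbb F_q^n$ as the random variable $u_i$, for one uniformly random coordinate $i$. For a subspace $B$, let $H(B)$ be the joint entropy of its elements, and set
$$G(B)=(T-\kappa)\dim B-H(B).$$

**Lemma 4** (the first-moment half of [MRRSW]). W.h.p., every subspace $B\subseteq\mathcal C$ of dimension at most $2/\varepsilon+1$ has $G(B)\le0$.

*Proof.* An $n\times k$ matrix has one of at most $(n+1)^{q^k}$ row distributions. At most $e^{nH(\tau)}$ matrices have row distribution $\tau$. A matrix of rank $k$ has all its columns in $\mathcal C$ with probability at most $e^{-(1-R)Tkn}$. If $G$ is positive on its column space, then $H(\tau)<(1-R-\varepsilon/2)Tk$. So the failure probability is at most $\sum_{1\le k\le2/\varepsilon+1}(n+1)^{q^k}q^{-\varepsilon kn/2}=o(1)$. ∎

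The upper bounds now use no further randomness of the code. Fix a code satisfying Lemma 4 and a center $z$. We must bound the size of
$$\Lambda=\{u\in\mathcal C-z:\ \Pr[u=0]\ge s\}.$$
The one-dimensional case of Lemma 4 gives
$$\Pr[w=0]\le a\quad\text{for every nonzero }w\in\mathcal C.\tag{3}$$
Hence $\Lambda=\{0\}$ if $z\in\mathcal C$. We therefore assume $z\notin\mathcal C$ and $|\Lambda|\ge2$. The linear rank of a nonempty subset of $\Lambda$ is then its affine dimension plus one.

Let $U=\operatorname{span}\Lambda$ and $d=\dim U$. A subspace $B\subseteq U$ meets $\mathcal C$ in codimension at most one. So if $\dim B\le2/\varepsilon+1$, then $G(B)\le G(B\cap\mathcal C)+T-\kappa\le T-\kappa$. On the other hand, $j$ independent elements of $\Lambda$ span a space with $G\ge j\varepsilon T/2$, by subadditivity of entropy. Thus
$$d<2/\varepsilon,\qquad G(B)\le T-\kappa<T\quad\text{for all subspaces }B\subseteq U.\tag{4}$$

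Let $A\subseteq U$ be a subspace, let $u_1,\dots,u_j\in\Lambda$ be linearly independent modulo $A$, and put $B=A+\operatorname{span}(u_1,\dots,u_j)$. Let $\mu$ be the joint law of the elements of $B$. We define a *reference law* $P$ as follows. The elements of $A$ keep their joint law. The $u_l$ have law $\pi_a$ and are independent of $A$ and of each other. The remaining elements of $B$ are determined by linearity.

**Lemma 5.** $D(\mu\|P)\le G(B)-G(A)$, where $D$ is relative entropy.

*Proof.* We have $-\mathbb E\ln\pi_a(u_l)=T-\kappa-\lambda(\Pr[u_l=0]-a)\le T-\kappa$. Therefore
$$D(\mu\|P)=-\big(H(B)-H(A)\big)-\sum_l\mathbb E\ln\pi_a(u_l)\le G(B)-G(A).\qquad∎$$

## 3. Clusters

Fix $\gamma\in(0,1/2]$, and set
$$b=\max\{12,\,2\ln(2/\gamma)\},\qquad\beta=b/\lambda,\qquad\Delta=e^{(1-\gamma)\lambda}.$$
Note that $\Delta^\beta\le e^b$. In this section, $\lambda$ is sufficiently large in terms of $\gamma$. Then $\beta\le1$, $\omega\ge e^\lambda/2$, $\omega\ge4e\lambda^2\Delta$, and
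$$\lambda(1-e^{-\beta x})\ge(1+2\beta)x+3\min\{x,1\}\qquad(0\le x\le\ln\Delta).\tag{5}$$

To verify (5), note that the difference of its two sides is concave on $[0,1]$ and on $[1,\ln\Delta]$, and vanishes at $0$. At $x=1$ the left side is at least $b/2\ge6$, and the right side is at most $6$. At $x=\ln\Delta$ the left side is at least $(1-\gamma/2)\lambda$, and the right side is at most $(1-\gamma)\lambda+2b+3$.

If $S\subseteq\Lambda$ has affine dimension $k\ge1$, its *density* is $|S|/k^{1+\beta}$. We call $S$ a *cluster* if no subset of $S$ has larger density. In a cluster,
$$\text{a subset of affine dimension }i\ge1\text{ has at most }(i/k)^{1+\beta}|S|\text{ elements.}\tag{6}$$
Let $\sigma(S)$ be the probability that exactly one element of $S$ vanishes. Put
$$\vartheta=\min\Big\{1,\ a^2+\Big(\frac{(1-a)q}{q-1}\Big)^2\Big\}.$$

**Lemma 6.** Let $S$ be a cluster of size $m$ and affine dimension $k\le\Delta$. If $k=1$, then $\sigma(S)\ge m\eta$. If $k\ge2$, then
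$$\sigma(S)\ge m\Big(\eta-\frac{8\lambda}\omega+\frac{1-\vartheta}{2\lambda k}\Big).$$

*Proof.* Let $W=\operatorname{span}(S-S)$, a $k$-dimensional subspace of $\mathcal C$. A linear functional $v\in W^*$ partitions $S$ into classes, where $u$ and $u'$ are in the same class if $v(u-u')=0$. Let $\varphi(v)$ be the fraction of $S$ in a largest class, except that $\varphi(v)=0$ if all classes are singletons.

Let $V\in W^*$ be evaluation at the random coordinate. The vanishing elements of $S$ lie in one class of $V$, and their expected number is at least $sm$. Hence
$$\sigma(S)\ge m\big(s-\mathbb E\varphi(V)\big).\tag{7}$$
If $k=1$, then $\mathbb E\varphi(V)=\Pr[V=0]\le a$ by (3), and we are done. Assume $k\ge2$.

**Step 1: a function with known mean.** Choose $u_0\in S$ uniformly. For $i=0,\dots,k-1$, choose $u_{i+1}$ uniformly among the points of $S$ outside the affine hull of $u_0,\dots,u_i$. Let $p_j(v)$ be the probability that $u_0,\dots,u_j$ lie in one class of $v$. Define
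$$Q(v)=\sum_{j=0}^k\binom kj\omega^jp_j(v),\qquad Q_0(v)=\begin{cases}e^{\lambda k}&v=0,\\1&v\ne0.\end{cases}$$
Then $Q\ge Q_0\ge1$ and $Q(0)=Q_0(0)$.

Write $\mathbb E_*$ for the average over uniform $v\in W^*$. The differences $u_i-u_0$ for $i\ge1$ are linearly independent, so $\mathbb E_*p_j=q^{-j}$. Consequently
$$\mathbb E_*Q=(1+\omega/q)^k,\qquad \mathbb E_*Q_0\le\vartheta\,\mathbb E_*Q.\tag{8}$$
For the second statement, use $\mathbb E_*Q_0\le1+(e^\lambda/q)^k$. By (2), dividing this bound by $\mathbb E_*Q$ gives $((1-a)q/(q-1))^k+a^k$. Both bases are at most one, and $k\ge 2$.

**Step 2: a pointwise inequality.** We claim that
$$\varphi(v)>8\lambda/\omega\quad\Longrightarrow\quad e^{\lambda k\varphi(v)}\le\tfrac12\big(Q(v)+Q_0(v)\big).\tag{9}$$
For $v=0$ this is an equality. Let $v\ne0$, let $F$ be a largest class, and write $\varphi=|F|/m$ and $t=k\varphi$. We must show that $Q\ge2e^{\lambda t}-1$. Since $|F|\ge2$,
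$$\Pr[u_0,u_1\in F]\ge\varphi^2/2,\qquad\text{and so}\qquad Q\ge1+\frac{\omega t^2}{2k}.\tag{10}$$

*Case 1: $t\le1/\lambda$.* By (10) and $\varphi>8\lambda/\omega$, we have $Q\ge1+4\lambda t\ge2e^{\lambda t}-1$.

*Case 2: $1/\lambda<t\le k^{-\beta}$.* By (10), it suffices to show $\ln(\omega t^2/(4k))-\lambda t\ge0$. This expression is concave in $t$, so we check the endpoints. At $t=1/\lambda$ the inequality follows from $\omega\ge4e\lambda^2\Delta$. At $t=k^{-\beta}$, since $\omega\ge e^\lambda/2$, it follows from
$$\lambda(1-k^{-\beta})\ge(1+2\beta)\ln k+\ln8 .$$
This holds by (5) with $x=\ln k\ge\ln2$.

*Case 3: $t>k^{-\beta}$.* Write $\varphi=y^{1+\beta}$ and $\nu=ky$, so that $\nu>1$. Since $v\neq0$, the class $F$ has affine dimension at most $k-1$. Thus (6) gives $\nu\le k-1$.

Suppose $u_0,\dots,u_i\in F$ with $1\le i<\nu$, and put $r=i/k<y$. The points of $S$ in their affine hull lie in $F$, and by (6) they form at most an $r^{1+\beta}$ fraction of $S$. So $u_{i+1}\in F$ with conditional probability at least
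$$\frac{y^{1+\beta}-r^{1+\beta}}{1-r^{1+\beta}}=y^\beta\,\frac{y-r}{1-r}\cdot\frac{f(r/y)}{f(r)}\ge y^\beta\,\frac{\nu-i}{k-i}.$$
Here $f(x)=(1-x^{1+\beta})/(1-x)$, which is nondecreasing on $[0,1)$ by convexity of $x^{1+\beta}$. Together with (10), this gives
$$\binom kjp_j(v)\ge\frac\varphi2\binom\nu jy^{\beta j}\qquad(0\le j\le\lceil\nu\rceil).$$

For $x\ge0$ we have $\sum_{j\le\lceil\nu\rceil}\binom\nu jx^j\ge(1+x)^\nu$. Indeed, the Taylor remainder has the sign of $\binom{\nu}{\lceil\nu\rceil+1}\le0$. Therefore
$$Q\ge\frac\varphi2(1+\omega y^\beta)^\nu\ge\frac\varphi2\,(e^\lambda y^\beta)^\nu .$$
Put $x=\ln(1/y)\in(0,\ln k)$, so that $t=\nu e^{-\beta x}$. Using (5) and $\nu\ge1$,
$$\ln Q-\lambda t\ge-\ln2-(1+\beta)x+\nu\big[\lambda(1-e^{-\beta x})-\beta x\big]\ge-\ln2+3\nu\min\{x,1\}.$$
Finally, $\nu x\ge\nu(1-y)=\nu(k-\nu)/k\ge1/2$, because $1\le\nu\le k-1$. So $\ln Q-\lambda t\ge3/2-\ln2>\ln2$. This proves (9).

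**Step 3: applying the entropy constraint.** By Lemma 4, the relative entropy of $V$ from the uniform law on $W^*$ is $kT-H(W)\le\kappa k$. Let $\psi=\varphi\cdot\mathbf 1[\varphi>8\lambda/\omega]$. By (9), $e^{\lambda k\psi}\le(Q+Q_0)/2$ everywhere. The Gibbs variational inequality, followed by (8) and (2), gives
$$\lambda k\,\mathbb E\psi(V)\le\kappa k+\ln\mathbb E_*e^{\lambda k\psi}\le\lambda ak+\ln\frac{1+\vartheta}2\le\lambda ak-\frac{1-\vartheta}2 .$$
Since $\varphi\le\psi+8\lambda/\omega$, the lemma follows from (7). ∎

The next lemma charges these coordinates to the budget (4).

**Lemma 7.** Let $\Lambda'\subseteq\Lambda$ have linear rank $d'\le\Delta$, and let $t\ge30/q$. Suppose that every cluster $S\subseteq\Lambda'$ has $\sigma(S)\ge t|S|$. Then
$$|\Lambda'|\le e^b\Big(4d'+\frac{32\,T}{t\ln(qt)}\Big).$$

*Proof.* **The cost of one cluster.** Let $A\subseteq U$ be a subspace. Let $S\subseteq\Lambda'\setminus A$ be a cluster of size $m$, affine dimension $k$ and density at least $4$. We claim that
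$$G(A+\operatorname{span}S)-G(A)\ge\tfrac14\,mt\ln(qt).\tag{11}$$

Edmonds' base-packing theorem [Ed] says that $S$ contains two disjoint bases of its span if
$$|S\setminus S'|\ge2(\operatorname{rank}S-\operatorname{rank}S')\quad\text{for all }S'\subseteq S.$$
For $|S'|\le1$ this condition follows from $m\ge4k$. If $S'$ has affine dimension $i\ge1$, then (6) gives $|S\setminus S'|\ge m(1-i/k)\ge4(k-i)$. So two disjoint bases exist. Each contains a basis of $A+\operatorname{span}S$ modulo $A$.

For such a basis $u_1,\dots,u_j$ modulo $A$, let $E$ be the event that some element of $S$ vanishes but no $u_l$ does. When exactly one element of $S$ vanishes, $E$ holds for at least one of the two bases. We may therefore choose the basis so that $\mu(E)\ge mt/2$.

Under the reference law, $P(E)\le m/q$. To see this, take $u\in S$. Since $u\notin A$, it has a nonzero coefficient on some $u_l$. Given all the other variables, $u=0$ forces one value of $u_l$. The probability that $u_l$ takes this value and is nonzero is at most $(1-a)/(q-1)\le1/q$.

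By data processing and the inequality $(1-x)\ln(1-x)\ge-x$,
$$D(\mu\|P)\ge\mu(E)\ln\frac{\mu(E)}{e\,P(E)}\ge\frac{mt}2\ln\frac{qt}{2e}\ge\frac{mt}4\ln(qt).$$
The last step uses $qt\ge30>4e^2$. Lemma 5 now gives (11).

**Greedy decomposition.** Start with $A_0=0$. While $\Lambda'\setminus A_r$ has a subset of density at least $4$, choose a subset $S_r$ of maximum density, and put $A_{r+1}=A_r+\operatorname{span}S_r$. Each $S_r$ is a cluster. Denote its size, affine dimension and density by $m_r,k_r,M_r$. The densities $M_r$ are nonincreasing, and $M_rk_r\le m_r$. By (11) and (4),
$$\sum_rm_r\le\frac{4T}{t\ln(qt)}.$$

For $i\ge2$, let $B_i$ be the span of those $S_r$ with $M_r\ge2^i$. Then $B_i=0$ for large $i$. The set $\Lambda'\setminus B_i$ has no subset of density at least $2^i$, and $\dim B_i\le\sum_{r:M_r\ge2^i}2k_r$.

A subset of $\Lambda'$ of linear rank $\rho$, in which all densities are at most $M$ (with $M\ge1$), has at most $M\rho^{1+\beta}\le e^bM\rho$ elements. Apply this to $\Lambda'\setminus B_2$ and to each set $\Lambda'\cap(B_i\setminus B_{i+1})$:
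$$e^{-b}|\Lambda'|\le4d'+\sum_{i\ge2}2^{i+1}\sum_{r:M_r\ge2^i}2k_r\le4d'+8\sum_rM_rk_r\le4d'+8\sum_rm_r.\qquad∎$$

## 4. The upper bound in Theorem 1, and Corollary 2

**Proof of the upper bound in Theorem 1.** Take $\gamma=\delta/4$. First suppose that $\varepsilon\le\varepsilon_1$, for a sufficiently small $\varepsilon_1=\varepsilon_1(\delta)$.

Convexity gives $K(a)\le aT$, while $K(a)=(R+\varepsilon/2)T$. So $a\ge\varepsilon/2$, and
$$e^\lambda\ge aq\ge\tfrac12\varepsilon^{-1-\delta}.$$
Hence $\lambda$ is large and $8\lambda/\omega\le\varepsilon/16$. Since $(1-\gamma)(1+\delta)\ge1+\delta/2$, we also have $\Delta\ge2/\varepsilon>d$.

Next we show that $\eta\ge\varepsilon/8$. The binary entropy function is subadditive, so
$$\varepsilon T/2=K(s)-K(a)\le\eta T+\eta\ln(e/\eta).$$
If $\eta<\varepsilon/8$, then $q\ge8e/\varepsilon$ makes the right side at most $\varepsilon T/4$, a contradiction.

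By Lemma 6, every cluster has $\sigma(S)\ge t|S|$ with $t=\varepsilon/16$. Moreover $qt\ge\sqrt q/16\ge q^{1/4}\ge30$. Lemma 7, applied to all of $\Lambda$, gives $|\Lambda|=O(e^b/\varepsilon)$.

Now suppose $\varepsilon>\varepsilon_1$. By deleting parity checks, we may embed $\mathcal C$ in a random linear code with gap $\varepsilon_1$. If $q\ge\varepsilon_1^{-2-\delta}$, the case just proved applies to that code. Otherwise, (4) bounds its list size by $q^{2/\varepsilon_1}$. In both cases the list size is $O_\delta(1)$. ∎

**Proof of Corollary 2.**

(a) Since $h_q(p)\le p+1/\log_2q$, the gap to capacity at $p=1-R-\varepsilon$ is at least $\varepsilon/2$. Also $q\ge2^{4/\varepsilon}\ge(2/\varepsilon)^3$. Apply Theorem 1 with $\delta=1$.

(b) The capacity $K(\alpha)/T$ is at most $\alpha$. It is at least $\alpha(\ln(\alpha q)-1)/T\ge\alpha/2$ for small $\alpha$. So the gap is at least $\zeta\alpha/2$, and for small $\alpha$ Theorem 1 applies with $\delta/2$ in place of $\delta$.

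(c) We may assume $\delta\le1$. Use Theorem 1 if $q\ge\varepsilon^{-2-\delta}$, and (1) otherwise. ∎

## 5. The upper bound in Theorem 3

In this section all constants depend only on $p$, and $c$ denotes a positive such constant. For $q$ below any fixed $q_0(p)$, the bound $C_{p,q}/\varepsilon$ of [GHK] suffices. So assume that $q$ is sufficiently large and $\varepsilon\le\min\{p,s\}/8$.

On $[s/2,s]$ we have $T/2\le K'\le2T$. Hence
$$a\in[s/2,s],\qquad\varepsilon/4\le\eta\le\varepsilon,\qquad\lambda=T+O(1),\qquad\kappa\ge sT/4.$$
We use Section 3 with $\gamma=1/2$, so that $\Delta=\Theta(\sqrt q)$.

### Sets of low rank

**Lemma 8.** Let $\Lambda'\subseteq\Lambda$ have linear rank $d'\le\Delta$.

* (a) If $\eta\ge30/q$, then $|\Lambda'|=O\big(d'+T/(\eta\ln(q\eta))\big)$.
* (b) If every affine line contains at most $\ell$ points of $\Lambda'$, then $|\Lambda'|=O((\ell+T)d')$.

*Proof.* We have $1-\vartheta\ge c$ and $8\lambda/\omega=O(T/q)$. So for a cluster of size $m$ and affine dimension $2\le k\le\Delta$, Lemma 6 gives
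$$\sigma(S)\ge m\big(\eta+c/(kT)\big).\tag{12}$$
Thus every cluster in $\Lambda'$ has $\sigma(S)\ge m\eta$, and (a) follows from Lemma 7.

Since $\sigma(S)\le1$, (12) also shows that clusters with $k\ge2$ have density $O(T)$. In (b), clusters with $k=1$ have density at most $\ell$. If $|\Lambda'|\ge2$, a densest subset of $\Lambda'$ is a cluster, so $\Lambda'$ has density $O(\ell+T)$. Now use $\Delta^\beta\le e^b$. ∎

It remains to show that almost all linear dependencies in $\Lambda$ lie in subspaces of low dimension.

### The cost of a dependency

**Lemma 9.** In the setting of Lemma 5, suppose that $u\in\Lambda$ has the form $u=v+\sum_{l=1}^jc_lu_l$, with $v\in A$ and all $c_l\ne0$. Then $G(B)-G(A)\ge c$ if $j\ge2$, and $G(B)-G(A)\ge c\cdot\mathrm{wt}(v)$ if $j=1$.

*Proof.* Let $j\ge2$. Under $P$, the Cauchy–Schwarz inequality shows that $c_1u_1+c_2u_2$ takes any given value with probability at most $a^2+(1-a)^2/(q-1)\le s-sp/2$. So $P(u=0)\le s-sp/2$, whereas $\mu(u=0)\ge s$. Apply Pinsker's inequality and Lemma 5.

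Let $j=1$ and $v\neq0$. Both $u_1$ and $u$ are bases of $B$ modulo $A$. Call their reference laws $P$ and $P'$. Then
$$P(u=0\mid v\ne0)\le1/q,\qquad P'(u=0\mid v\ne0)=a.$$
So $\mu(u=0\mid v\ne0)$ differs from one of these numbers by at least $(a-1/q)/2$. All three laws give probability $\mathrm{wt}(v)$ to the event $v\ne0$. The chain rule, Pinsker's inequality and Lemma 5 give the claim. ∎

Thus a dependency can be cheap only if it involves a vector of very small weight. By (3), a nonzero vector of $U$ of weight less than $p/2$ is not in $\mathcal C$, so it is a multiple of some $o\in\Lambda$. Again by (3), there is at most one such $o$. We call it the *apex*, if it exists.

A set $\Lambda'\subseteq\Lambda$ is *apex-free* if no span of one or two of its elements contains the apex. If there is no apex, every subset of $\Lambda$ is apex-free.

**Lemma 10.** There is a subspace $N\subseteq U$ of dimension $O(\ln(q/\eta))$ such that $\Lambda\setminus N$ is apex-free.

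*Proof.* If there is no apex, take $N=0$. Otherwise let $\rho=\mathrm{wt}(o)$. For any other $u\in\Lambda$, (3) gives $p+\eta\le\mathrm{wt}(u-o)\le p+\rho$. So $\rho\ge\eta$.

Start with $N=\operatorname{span}(o)$. While there are distinct $u,u'\in\Lambda\setminus N$ with $o\in\operatorname{span}(u,u')$, add $u$ to $N$. In such a step $u'=c_1u+c_2o$ with $c_1,c_2\ne0$, so Lemma 9 shows that $G(N)$ increases by at least $c\rho$.

Initially $G(N)=T-\kappa-H(o)$. By (4), the total increase is at most $H(o)\le\rho\ln(eq/\rho)$. So there are $O(\ln(q/\eta))$ steps. ∎

**Lemma 11.** Let $\Lambda'\subseteq\Lambda$ be apex-free.

* (a) For each integer $g\ge2$ there is a subspace $A^{(g)}\subseteq U$ of dimension $O(gT)$, with $G(A^{(g)})\ge0$, such that any $g$ or fewer elements of $\Lambda'\setminus A^{(g)}$ are linearly independent modulo $A^{(g)}$.
* (b) For some $g=O(T)$, we have $|\Lambda'\setminus A^{(g)}|\le\operatorname{rank}\Lambda'+O(1)$.

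*Proof.* (a) Start with $A=0$. While some set of at most $g$ elements of $\Lambda'\setminus A$ is dependent modulo $A$, add the span of a minimal such set to $A$. A minimal set gives a relation as in Lemma 9. If $j=1$, then $v$ is a nonzero vector in the span of two elements of $\Lambda'$, so $\mathrm{wt}(v)\ge p/2$. Each step therefore increases $G(A)$ by at least a constant. By (4), there are $O(T)$ steps.

(b) Put $r=\lceil8/s\rceil$, $g=r+\lceil rT/\ln(1/s)\rceil$ and $A=A^{(g)}$. Let $u_1,\dots,u_j$ be a maximal subset of $\Lambda'$ that is independent modulo $A$. Suppose that $\Lambda'\setminus A$ contains $r$ further points $y_1,\dots,y_r$.

By (a), each nontrivial linear combination of the $y_i$, expanded modulo $A$, involves more than $g-r$ of the $u_l$. Under the reference law $P$, a nontrivial additive character of $u_l$ has mean $a-(1-a)/(q-1)\in[0,s]$. Hence every nontrivial Fourier coefficient of the law of $y=(y_1,\dots,y_r)$ under $P$ has modulus at most $s^{g-r}\le q^{-r}$. By Fourier inversion, each value of $y$ has $P$-probability at most $2q^{-r}$.

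Under $\mu$, we have $H(y)\le r(T-\kappa)$. Data processing gives
$$D(\mu\|P)\ge rT-\ln2-H(y)\ge r\kappa-\ln2>T .$$
This contradicts Lemma 5, (4) and $G(A)\ge0$. So $|\Lambda'\setminus A|<j+r$. ∎

### Completing the proof

Take $N$ from Lemma 10, and $g$ from Lemma 11(b). Since $q$ is large, Lemma 8 applies to all sets of rank $O(T^2)$.

**Case $\eta\ge30/q$.** Apply Lemma 11 to $\Lambda\setminus N$. The spaces $N$ and $A^{(g)}$ have dimension $O(T^2)$, and also dimension at most $d$. Lemma 8(a) bounds the number of points of $\Lambda$ in each. At most $d+O(1)$ points lie outside both. Therefore
$$|\Lambda|=O\Big(d+\frac{T}{\eta\ln(q\eta)}\Big)=O(\Phi(q,\varepsilon)).$$

**Case $\eta<30/q$.** Here $\Phi(q,\varepsilon)=\Theta(1/\varepsilon+qT)$. We first show that every apex-free $\Lambda'\subseteq\Lambda$ satisfies
$$|\Lambda'|\le\operatorname{rank}\Lambda'+O(qT).\tag{13}$$
Split $\Lambda'$ into three parts using Lemma 11.

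* There are $O(qT)$ points in $A^{(3)}$, by Lemma 8(b) with $\ell=q$.
* No three points outside $A^{(3)}$ are collinear. So there are $O(T^3)=O(qT)$ points in $A^{(g)}\setminus A^{(3)}$, by Lemma 8(b) with $\ell=2$.
* At most $\operatorname{rank}\Lambda'+O(1)$ points remain.

This proves (13). In particular, $|\Lambda\setminus N|\le d+O(qT)$.

It remains to bound $|\Lambda\cap N|$ when there is an apex $o$. If $\eta\ge q^{-4}$, then $\dim N=O(T)$, and Lemma 8(b) gives $|\Lambda\cap N|=O(qT)$.

If $\eta<q^{-4}$, group the points of $(\Lambda\cap N)\setminus\{o\}$ by the affine line through $o$ on which they lie. Choose one point from each group. The chosen points form an apex-free set, so (13) gives
$$|\Lambda\cap N|\le1+q\big(\dim N+O(qT)\big)=O\big(q\ln(q/\eta)+q^2T\big)=O(\eta^{-3/4})=O(1/\varepsilon).\qquad∎$$

## 6. Lower bounds

We now use the second-moment half of the threshold theorem of [MRRSW, Lemma 2.7(ii)]. Let $Y\in\mathbb F_q^\ell$ have a rational law $\tau$, and suppose that $H(MY)>(1-R)T\operatorname{rank}M$ for every nonzero matrix $M$. The theorem says that w.h.p. a random linear code of rate at least $R-o(1)$ contains all columns of some matrix with row distribution $\tau$. Here $n$ runs through multiples of the denominator of $\tau$.

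Put $h=(1-R)T=T-K(s)+\varepsilon T$.

**Lemma 12.** Let $\mathcal W$ be a linear space of $\mathbb F_q$-valued random variables on a finite probability space with rational probabilities. Suppose that $H(B)>h\dim B$ for every nonzero subspace $B\subseteq\mathcal W$. Suppose also that $L$ distinct elements of $\mathcal W$ each agree with a random variable $Z$, defined on the same space, with probability at least $s$. Then w.h.p. $L(\mathcal C,p)\ge L$.

*Proof.* Let $n'\le n$ be the largest multiple of a common denominator of the probabilities. The codewords supported on the first $n'$ coordinates form a random linear code of rate $R-O(1/n)$. Apply the quoted theorem to a basis of $\mathcal W$. Then choose a center on these $n'$ coordinates that realizes the joint law of $Z$ with this basis, and extend it by zeros. ∎

We verify the entropy condition by elimination, as in [GLM+]. Suppose that $\mathcal W$ consists of linear combinations of an ordered sequence of variables. The *pivot* of a combination is its last variable with a nonzero coefficient. Each subspace has a basis $w_1,\dots,w_r$ with strictly increasing pivots, and
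$$H(w_i\mid w_1,\dots,w_{i-1})\ge H(\text{pivot of }w_i\mid\text{all earlier variables}).\tag{14}$$
The positive entropy bounds below also show that distinct combinations are distinct random variables.

### The term $1/\varepsilon$ in Theorem 3

This is the construction of [GLM+]. We check that its constant is uniform in $q$.

A combination, with nonzero coefficients, of two independent $\pi_x$ variables has law $\pi_{x^*}$, where $x^*=x^2+(1-x)^2/(q-1)$. The ratio $(K(s)-K(s^*))/T$ is positive for every $q>1/s$, and it tends to $s-s^2$ as $q\to\infty$. So it is always at least $2c_1$, for some $c_1=c_1(p)>0$. Choose a rational $x\ge s$ so close to $s$ that
$$K(x)\le K(s)+\varepsilon T,\qquad K(x)-K(x^*)\ge c_1T.$$

Let $j=\lceil c_1/(2\varepsilon)\rceil$, and let $Y_1,\dots,Y_j$ be independent with law $\pi_x$. Let $\mathcal W$ consist of their combinations with coefficient sum zero.

Consider a subspace of dimension $1\le r\le j-1$. By (14), each basis vector contributes at least $H(\pi_x)\ge h-2\varepsilon T$. The first basis vector involves at least two variables, so it contributes at least $H(\pi_x)+c_1T$. The total is at least $r(h-2\varepsilon T)+c_1T>rh$.

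Each of the $j$ variables $Y_l-Y_1$ agrees with $Z=-Y_1$ with probability $x\ge s$. So Lemma 12 gives $L(\mathcal C,p)\ge c_1/(2\varepsilon)$ w.h.p.

### The second term in Theorem 3

For bounded $q$ we have $\Phi=\Theta(1/\varepsilon)$. So assume, as in Section 5, that $q$ is large and $\varepsilon\le\min\{p,s\}/8$. Our list is a union of subsets of independent lines. (Lines are also used in the average-radius lower bounds of [YZ].)

Choose a rational $\alpha\in[s-4\varepsilon,s-3\varepsilon]$, and put
$$m=\min\Big\{q,\Big\lfloor\frac p{4\varepsilon}\Big\rfloor\Big\}\ge2,\qquad j=\Big\lceil\frac{\alpha(1-\alpha)\ln m}{\ln(2q/m)}\Big\rceil .$$
Since $K'\ge T/2$ on $[s/2,s]$,
$$h<H(\pi_\alpha)\le\ln2+(1-\alpha)T\le(1-\alpha)\ln m+\ln(2q/m).\tag{15}$$

Fix a set $I\subseteq\mathbb F_q$ of size $m$. For $l=1,\dots,j$, let $V_l$ have law $\pi_\alpha$ and let $X_l$ be uniform on $I$, all independently. Put $Y_l=-X_lV_l$. Let $\mathcal W$ consist of the combinations of $V_1,\dots,V_j,Y_1,\dots,Y_j$, in this order, whose $Y$-coefficients sum to zero.

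Take a nonzero subspace of $\mathcal W$ and a basis as in (14). By (15):

* A basis vector with a $V$-pivot contributes more than $h$.
* A basis vector with a $Y$-pivot contributes at least $(1-\alpha)\ln m>h-\ln(2q/m)$. There are at most $j-1$ such vectors.
* The first basis vector with a $Y$-pivot, if there is one, involves at least two of the $Y_l$. Condition on all the $V_l$, which determine the earlier basis vectors. Its entropy is then at least $\ln m$, unless both corresponding $V_l$ vanish. So it contributes at least $(1-\alpha^2)\ln m$.

The last bound exceeds $(1-\alpha)\ln m$ by $\alpha(1-\alpha)\ln m>(j-1)\ln(2q/m)$. This covers the total deficit, so the entropy condition of Lemma 12 holds.

For $l\le j$ and $x\in I$, the variable $Y_l-Y_1+xV_l$ agrees with $Z=-Y_1$ with probability
$$\alpha+\frac{1-\alpha}m\ge s-4\varepsilon+\frac pm\ge s .$$
Since $j\ge1$, we have $j=\Omega_p(1+\ln m/\ln(2q/m))$. Lemma 12 now gives, w.h.p.,
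$$L(\mathcal C,p)\ge jm=\Omega_p\Big(\frac{m\ln(2q)}{\ln(2q/m)}\Big)=\Omega_p\Big(\min\Big\{q,\frac1\varepsilon\Big\}\frac{\ln q}{\ln(2+q\varepsilon)}\Big).$$
This completes the proof of Theorem 3. ∎

### Optimality of the exponent in Theorem 1

Let $r$ be a large prime power. Put $q=r^2$, $s=(1-1/q)/r$ and $\varepsilon=1/(4r)$. The capacity is $K(s)/T=(1/2+o(1))/r$, so $R>0$.

Let $V_1,V_2$ be independent and uniform on $\mathbb F_q$, and let $\mathcal W$ be their span. Every nonzero subspace $B$ has $H(B)=T\dim B>h\dim B$. Put $Z=V_1(V_2/V_1)^r$ if $V_1\ne0$, and $Z=0$ otherwise.

The field $\mathbb F_q$ contains $r^2+r$ affine $\mathbb F_r$-lines $x_0+\mathbb F_rw$. Each is the root set of a polynomial
$$(x-x_0)^r-w^{r-1}(x-x_0)=x^r-\xi x-\xi',$$
so distinct lines give distinct pairs $(\xi,\xi')$. The variable $\xi V_2+\xi'V_1$ equals $Z$ whenever $V_1\ne0$ and $V_2/V_1$ lies on the line. This event has probability $s$. By Lemma 12, w.h.p. $L(\mathcal C,p)\ge r^2=1/(16\varepsilon^2)$. This completes the proof of Theorem 1. ∎

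## References

[AGGLZ] O. Alrabiah, Z. Guo, V. Guruswami, R. Li, Z. Zhang. Random Reed–Solomon codes achieve list-decoding capacity with linear-sized alphabets. *Advances in Combinatorics*, 2025. arXiv:2304.09445.

[CZ] Y. Chen, Z. Zhang. Explicit folded Reed–Solomon and multiplicity codes achieve relaxed generalized Singleton bounds. arXiv:2408.15925.

[Ed] J. Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. *J. Res. Nat. Bur. Standards* 69B, 1965.

[GG] R. Goyal, V. Guruswami. Improved analysis of list-decodability of random linear codes: It's all about counting constraints. 2026. Bound as quoted in [YZ].

[GHK] V. Guruswami, J. Håstad, S. Kopparty. On the list-decodability of random linear codes. arXiv:1001.1386.

[GLM+] V. Guruswami, R. Li, J. Mosheiff, N. Resch, S. Silas, M. Wootters. Bounds for list-decoding and list-recovery of random linear codes. *IEEE Trans. Inform. Theory*, 2022.

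[Ka] D. Karger. Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm. SODA 1993.

[KM] Kumar and Mon, 2026. Bound as quoted in [Si] and [YZ].

[LW] R. Li, M. Wootters. Improved list-decodability of random linear binary codes. arXiv:1801.07839.

[MRRSW] J. Mosheiff, N. Resch, N. Ron-Zewi, S. Silas, M. Wootters. LDPC codes achieve list decoding capacity. arXiv:1909.06430.

[RW14] A. Rudra, M. Wootters. Every list-decodable code for high noise has abundant near-optimal rate puncturings. arXiv:1310.1891.

[RW18] A. Rudra, M. Wootters. Average-radius list-recovery of random linear codes: it really ties the room together. arXiv:1704.02420.

[Si] S. Silas. The list size of random linear and LDPC codes at capacity. arXiv:2609.06570.

[Sr] S. Srivastava. Improved list size for folded Reed–Solomon codes. SODA 2025.

[YZ] C. Yuan, R. Zhu. List size bounds for random linear codes: list decoding and average radius list decoding. arXiv:2609.01070.

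[ZP] V. Zyablov, M. Pinsker. List concatenated decoding. *Problemy Peredachi Informatsii*, 1981.
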